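# Building Level Constraints into Conversion: Normalization for Explicit Universe Polymorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof assistant with universe polymorphism must compare levels while it checks types. In the type theory of Bezem, Coquand, Dybjer and Escardó, levels and constraints can be abstracted anywhere in a term, so the hypotheses available for these comparisons change during checking. Canonicity, normalization and decidability of type checking were conjectured for this theory.

We prove the conjecture. As in the work of Blanqui, Jouannaud and Strub, conversion calls a decision procedure with the hypotheses of the current context, and inconsistent contexts are cut off. The main obstacle is that normalization can open binders for lower and lower levels, which defeats induction on universes. We overcome it by constructing reducibility predicates along an ill-founded order of levels.

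## 1 Introduction

**Background.** A hierarchy of universes keeps type theory consistent, and universe polymorphism spares the user from repeating each definition at each level. In the line of work of Harper and Pollack [11], Courant [9], and Sozeau and Tabareau [16], level variables and constraints are bound in front of a definition. A level-polymorphic function cannot be passed as an argument.

Building on a proposal of Voevodsky [18], Bezem, Coquand, Dybjer and Escardó [3, 4] removed this restriction. Their theory has products $[\alpha]A$ over levels and products $[\psi]A$ over constraints, which may occur at any depth. The constraints of the context take part in conversion. They conjectured canonicity, normalization and decidability of type checking [3].

Several neighbouring results are known. Coquand [7] proved normalization for an external tower of universes. Bezem and Coquand [2] decided the logic of levels. Danielsson, Favier and Kubánek [10] proved normalization for first-class levels, without constraint products. Coquand and Sterbac [8] compared the Tarski and Russell presentations of the theory with constraints, and added an η-rule for constraint products. To our knowledge, normalization and decidability for the theory with constraints have remained open.

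Blanqui, Jouannaud and Strub [5] studied a conversion rule that sends arithmetic goals to a decision procedure, together with hypotheses taken from the context. They abstract the subterms foreign to the procedure, called *aliens*, modulo conversion itself, and keep only a *cap*. They also collapse terms in inconsistent contexts. Their normalization proof depends on the procedure equating only objects. Level constraints equate universes, so that proof does not apply here.

**Problem.** Does conversion remain decidable when the hypotheses given to the decision procedure determine the universe hierarchy itself?

**Contributions.** We show that it does. The theory has computable normal forms, decidable conversion and type checking, and canonicity (Theorem 3.13 and Corollary 3.14). This holds with or without the η-rule for constraint products, and with or without cumulativity.

The proof has two stages. We first define caps of head forms, borrowing the term from [5], and show that every type, and every term of positive type, has a unique cap. This uses a gluing model in the style of [7]. Separating such injectivity results from normalization is also the approach of [6, 14].

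We then show that descending into aliens terminates. A hypothetical infinite descent produces a possibly ill-founded order of levels. We obtain a reducibility relation, in the style of [1], over such an order by the method of pseudo-hierarchies, which comes from recursion theory [12, 15]. This use of the method appears to be new.

We work in ZFC with an ω-sequence of Grothendieck universes, and assume familiarity with Martin-Löf type theory.

## 2 The calculus

**Definition 2.1 (Levels).** Levels are given by $k,l,m ::= \alpha \mid l\vee m \mid l^+$. A *level algebra* is a join-semilattice with an operation $^+$ such that $l\le l^+$ and $(l\vee m)^+=l^+\vee m^+$. We write $l\le m$ for $l\vee m=m$, $l<m$ for $l^+\le m$, and $l+j$ for the $j$-th successor.

A *constraint* $\psi$ is a finite set of equations between levels. It is *valid* under a set $\Phi$ of constraints if it follows from $\Phi$ and the laws of level algebras. The set $\Phi$ *has a loop* if some $l<l$ is valid.

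**Theorem 2.2 (Bezem and Coquand [2]).** *For finite $\Phi$, validity and the existence of a loop are decidable. If $\Phi$ has no loop, it has a solution in $(\mathbb N,\max,+1)$.*

We recall an argument for the last claim. Write $\Phi$ as clauses $x+a\le\bigvee_j(y_j+b_j)$ on level variables. Start from $h=0$ in $\mathbb Z$. While some clause fails, lower $h(x)$ to $\max_j(h(y_j)+b_j)-a$. If this stops, translate $h$ into $\mathbb N$.

Otherwise let $W$ be the set of variables lowered infinitely often. From some moment on, with values $h_0$, only clauses with all their variables in $W$ are used. For large $c$, put $u=\bigvee_{x\in W}(x+(c-h_0(x)))$. Each later step preserves the validity of $x+(c-h(x))\le u$ for all $x\in W$. Once every variable of $W$ has been lowered again, $u<u$ is valid.

**Definition 2.3 (Typing).** A context is a list of term declarations $x:A$, level variables $\alpha$ and constraints $\psi$. Validity and loops in a context refer to all its constraints. The judgements are $A\ \mathrm{type}$, $t:A$, $A\equiv B$ and $t\equiv u:A$.

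We take the usual rules for $\Pi$, $\Sigma$, $\mathrm{Nat}$ and $\mathrm{Id}$, and the conversion rule. The eliminators are $\mathrm{rec}$ and the based eliminator $J$, and their motives are arbitrary types.

Each $U_l$ is a type, and $T_l\,a$ is a type if $a:U_l$. The universe $U_l$ contains the following codes:

- $\mathsf{nat}_l$, and $\mathsf u^l_k$ if $k<l$ is valid;
- $\pi_l(a,x.b)$ and $\sigma_l(a,x.b)$, if $a:U_l$ and $x:T_l\,a\vdash b:U_l$;
- $\mathsf{id}_l(a,s,t)$, if $a:U_l$ and $s,t:T_l\,a$;
- the lift $\mathsf L^l_k\,a$, if $a:U_k$ and $k\le l$ is valid.

Products over levels and constraints have no codes. Their rules are as follows, with braces denoting substitution.

$$\frac{\Gamma,\alpha\vdash A\ \mathrm{type}}{\Gamma\vdash[\alpha]A\ \mathrm{type}}\qquad\frac{\Gamma,\alpha\vdash t:A}{\Gamma\vdash\langle\alpha\rangle t:[\alpha]A}\qquad\frac{\Gamma\vdash t:[\alpha]A}{\Gamma\vdash t\,l:A\{l\}}$$

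$$\frac{\Gamma,\psi\vdash A\ \mathrm{type}}{\Gamma\vdash[\psi]A\ \mathrm{type}}\qquad\frac{\Gamma,\psi\vdash t:A}{\Gamma\vdash\langle\psi\rangle t:[\psi]A}$$

An abstraction $\lambda x.t$ is annotated with its domain. Pairs, $\mathrm{refl}$ and eliminators are annotated with the types in their typing rules. We do not print annotations. Every rule includes as premises the well-formedness of its context and of the types that parametrize it. An *expression* is a well-formed type or term.

### 2.1 Computation by conversion

**Definition 2.4 (Conversion).** Conversion is the least typed congruence that respects valid equalities of levels and equivalence of constraints in the current context, and contains the following rules.

- **[βη]** The β- and η-rules for $\Pi$, $\Sigma$ and $[\alpha]$, and the computation rules of $\mathrm{rec}$ and $J$.
- **[Decode]** $T\,\mathsf{nat}\equiv\mathrm{Nat}$, $\;T\,\mathsf u^l_k\equiv U_k$, $\;T\,\pi(a,x.b)\equiv\Pi(x:Ta)\,Tb$, likewise for $\sigma$, $\;T\,\mathsf{id}(a,s,t)\equiv\mathrm{Id}(Ta,s,t)$, and $T_m(\mathsf L^m_la)\equiv T_l\,a$.
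- **[Lift]** $\mathsf L^l_la\equiv a$, $\;\mathsf L^m_l\mathsf L^l_ka\equiv\mathsf L^m_ka$, $\;\mathsf L^m_l\mathsf{nat}_l\equiv\mathsf{nat}_m$, $\;\mathsf L^m_l\mathsf u^l_k\equiv\mathsf u^m_k$, $\;\mathsf L^m_l\pi_l(a,x.b)\equiv\pi_m(\mathsf La,x.\mathsf Lb)$, likewise for $\sigma$, and $\mathsf L^m_l\mathsf{id}_l(a,s,t)\equiv\mathsf{id}_m(\mathsf La,s,t)$.
- **[Valid]** If $\psi$ is valid, then $[\psi]A\equiv A$ and $\langle\psi\rangle t\equiv t$.
- **[Collapse]** In a context with a loop, any two types are convertible, and so are any two terms of a type.
- **[η$_\psi$]** (optional) $t\equiv\langle\psi\rangle t$ for $t:[\psi]A$.

Up to presentation, this is the cumulative theory of [3], with the collapse rules as recalled in [8]. Section 4 treats the non-cumulative theory.

### 2.2 Two simple examples

**Loops arise by substitution.** The term $\langle\alpha\rangle\langle\beta\rangle\langle\alpha<\beta\rangle\,\mathsf u^\beta_\alpha$ is well typed. Applied twice to the same level $l$, it gives $\langle l<l\rangle\,\mathsf u^l_l$. Under this binder, $U_l$ has a code in itself. Rule [Collapse] allows the checker to stop there.

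**Levels descend.** Assume $f:[\alpha]\big(([\beta][\beta<\alpha]\mathrm{Nat})\to\mathrm{Nat}\big)$. By recursion with motive $[\alpha]\mathrm{Nat}$, define
$$D(0)=\langle\alpha\rangle0,\qquad D(S\,j)=\langle\alpha\rangle\,f\,\alpha\,\big(\langle\beta\rangle\langle\beta<\alpha\rangle\,D(j)\,\beta\big).$$
For a numeral $j$, normalizing $D(j)\,\alpha$ opens binders with $\beta_j<\dots<\beta_1<\alpha$. None of these contexts has a loop. A termination proof must exclude an infinite chain of this kind, so it cannot begin by assigning ordinals to the levels it will meet.

## 3 Metatheoretical properties

### 3.1 Stability by substitution

We need two auxiliary devices. First, a context may begin with an infinite set of level variables and constraints. Second, we sometimes add a generic inhabitant $\bullet_A:A$ of every type, with its congruence rule and no other equation. Sections 3.1 and 3.2 hold with or without $\bullet$.

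A substitution for $\Gamma$ must be well typed and must make the constraints of $\Gamma$ valid.

**Lemma 3.1.**

1. *Judgements are preserved by weakening, by substitution, and by conversion of the types in the context. Convertible substitutions give convertible results.*
2. *The expressions in a derivable judgement are well formed. The arguments of a well-formed expression satisfy the premises of its typing rule. Any two types of a term are convertible.*
3. *Every derivable judgement is derivable in a finite subcontext.*

*Proof.* These are the usual inductions on derivations. The only new side conditions say that a constraint is valid or that the context has a loop. Both are preserved by weakening and substitution, and both use finitely many hypotheses. For (2), conversion is the only typing rule that is not syntax-directed, and the annotations determine the type assigned by each other rule. ∎

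### 3.2 Caps and aliens

**Definition 3.2 (Head forms).** The *neutral* terms are the well-typed terms of the form
$$n::=x\mid\bullet_A\mid n\,a\mid n.1\mid n.2\mid n\,l\mid\mathrm{rec}(\dots;n)\mid J(\dots;n).$$
The *head types* are those formed by $\Pi$, $\Sigma$, $[\alpha]$, $\mathrm{Nat}$, $\mathrm{Id}$ or $U_l$, the types $T_l\,n$, and the types $[\psi]A$ with $\psi$ not valid.

The head types $\Pi$, $\Sigma$ and $[\alpha]$ are *negative*, and so is $[\psi]A$ if [η$_\psi$] is present. The others are *positive*. These words extend to types convertible to head types. The *head terms* of a positive head type are its terms of the following forms.

| Type | Head terms |
|---|---|
| $\mathrm{Nat}$ | $n$, $0$, $S\,a$ |
| $\mathrm{Id}(A,a,b)$ | $n$, $\mathrm{refl}\,c$ |
| $T_l\,n'$ | $n$ |
| $[\psi]A$ | $n$, $\langle\psi\rangle t$ |
| $U_l$ | $\mathsf{nat}_l$, $\mathsf u^l_k$, $\pi_l(\dots)$, $\sigma_l(\dots)$, $\mathsf{id}_l(\dots)$, $\mathsf L^l_k\,n$ |

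**Definition 3.3 (Caps and aliens).** Consider a head type, head term or neutral term. If it is an elimination, $T_l\,n$ or $\mathsf L^l_k\,n$, we call the displayed $n$ its *principal argument*.

Its *aliens* are its other type and term arguments, annotations included, together with the aliens of its principal argument. We write an alien as $\Delta\vdash e$, where $\Delta$ is the context extension under which the typing rule checks $e$.

Its *cap* is obtained by replacing each alien by its conversion class, each level by its class modulo valid equality, and each constraint by its equivalence class.

Expressions with the same cap are convertible, by congruence.

**Proposition 3.4.** *In a context without loops:*

1. *Every term of a positive head type is convertible to a head term of that type.*
2. *Convertible head types have the same cap, and so do convertible head terms.*
3. *Every type is convertible to a head type. If the type is not syntactically a constraint product, neither is this head type.*

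*Proof.* We first prove (1) and (2) in a finite context $\Omega$. Let $h$ be a solution of its constraints in $\mathbb N$, and let $\mathcal U_0\in\mathcal U_1\in\cdots$ be Grothendieck universes containing $\omega$. Classes and caps are taken in $\Omega$.

*Values.* A *value* $v$ consists of a conversion class $|v|$ of terms and some data. A *type value* $\mathbf A$ consists of:

- the cap of a head type $A$;
- a set of values whose classes have type $A$, called the *elements* of $\mathbf A$;
- a map $\uparrow$ that sends the cap of each neutral $n:A$ to an element with the class of $n$.

An environment $\rho$ for $\Gamma$ assigns classes of levels of $\Omega$ to level variables and values to term variables, so that the underlying classes form a substitution $|\rho|$ for $\Gamma$.

We define $[\![e]\!]\rho$ by recursion on the expression $e$. As in [17], the definition is partial: it is undefined where a clause makes no sense. The class of $[\![e]\!]\rho$ is that of $e|\rho|$. When $e|\rho|$ is a head type other than $T_l\,n$, the type value has its cap. Variables are read from $\rho$. The remaining data are as follows.

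- **$\Pi(x:A)B$.** The data of an element of class $f$ is a function $g$. It sends each $v\in[\![A]\!]\rho$ to an element of $[\![B]\!](\rho,v)$ of class $f\,|v|$. Abstraction and application act on $g$ as usual. The data of $\uparrow n$ is $v\mapsto{\uparrow}(n\,|v|)$.
- **$[\alpha]A$.** The same, with $v$ ranging over the classes of levels of $\Omega$.
- **$\Sigma(x:A)B$.** The data of an element of class $c$ is a pair $u\in[\![A]\!]\rho$, $v\in[\![B]\!](\rho,u)$, of classes $c.1$ and $c.2$. Pairing and projections are the evident ones. The data of $\uparrow n$ is $({\uparrow}(n.1),{\uparrow}(n.2))$.
- **$\mathrm{Nat}$.** The elements are generated inductively. Their data is a neutral cap, the cap of $0$, or the cap of $S|v|$ paired with an element $v$. The map $\uparrow$ is the inclusion. We interpret $\mathrm{rec}$ by recursion on elements. On a neutral cap $n$, it returns ${\uparrow}\mathrm{rec}(\dots;n)$ in the type value of the motive at that element.
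- **$\mathrm{Id}(A,a,b)$.** The data are the neutral caps, and also the cap of $\mathrm{refl}\,(a|\rho|)$ if $[\![a]\!]\rho=[\![b]\!]\rho$. The map $\uparrow$ is the inclusion. The eliminator $J$ returns the value of its branch on $\mathrm{refl}$, and ${\uparrow}J(\dots;n)$ on $n$.
- **$[\psi]A$.** If $\psi|\rho|$ is valid, we put $[\![[\psi]A]\!]\rho=[\![A]\!]\rho$ and $[\![\langle\psi\rangle t]\!]\rho=[\![t]\!]\rho$. Otherwise, with [η$_\psi$], the elements are all the classes of this type, with no data. Without [η$_\psi$], the data are the caps of head terms of this type, and both $\uparrow n$ and $\langle\psi\rangle t$ carry their own caps.
- **$U_l$.** The data of an element is the cap of a head term $c:U_l$ in its class, paired with a type value in $\mathcal U_{h(l)}$ of class $T_l\,c$. We let $[\![T_l\,a]\!]\rho$ be the type value in $[\![a]\!]\rho$. The element $\uparrow n$ carries the cap of $\mathsf L^l_l\,n$ and the type value with cap $T_l\,n$ whose elements are the neutral caps of that type.
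- **Codes.** Each code other than a lift carries its own cap and the type value of the right-hand side of its [Decode] equation. A lift keeps the type value and acts on the cap by the equations [Lift]. This action preserves identities and composition.
- **$\bullet_A$** is interpreted as ${\uparrow}\bullet_{A|\rho|}$ in $[\![A]\!]\rho$.

By induction on $e$, we have $[\![e\{\gamma\}]\!]\rho=[\![e]\!]([\![\gamma]\!]\rho)$ whenever the environment $[\![\gamma]\!]\rho$ is defined.

*Soundness.* Say that $\rho$ *fits* $\Gamma$ if $\rho(x)\in[\![A]\!]\rho$ for every $x:A$ in $\Gamma$. We claim that for fitting $\rho$, types denote type values, terms denote elements of their types, and convertible expressions have equal denotations. The proof is by induction on derivations.

The typing rules hold by construction. For codes, we use that $\mathcal U_{h(l)}$ is closed under the constructions above, and that it contains the type value of $U_k$ when $k<l$.

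The β-rules and computation rules follow from the substitution property. The η-rules hold because a value is determined by its class and data. The clause for codes gives [Decode] and [Lift]. Congruence holds because each clause uses its arguments only through their denotations and classes.

A constraint valid in $\Gamma$ is valid under $|\rho|$, which gives [Valid]. Rule [η$_\psi$] is immediate in both cases of its clause. Finally, a context with a loop has no environment, so [Collapse] is vacuous.

*The identity environment.* Define $\rho_0$ along $\Omega$ by $\rho_0(\alpha)=\alpha$ and $\rho_0(x)={\uparrow}x$. It fits $\Omega$. By induction on a neutral $n:A$, we have $[\![n]\!]\rho_0={\uparrow}n$ in $[\![A]\!]\rho_0$, since each eliminator sends $\uparrow n$ to $\uparrow$ of the extended neutral.

Hence every head type and every head term carries its own cap under $\rho_0$. Soundness gives (2). If $H$ is a positive head type, every element of $[\![H]\!]\rho_0$ carries the cap of a head term in its class. This gives (1).

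*Arbitrary contexts.* A constraint that is not valid remains so in every subcontext. Thus (1) and (2) follow from the finite case and Lemma 3.1(3).

For (3), remove the leading valid constraints by [Valid]. What remains is a head type or some $T_l\,a$. In the second case, apply (1) to $a$ and then [Decode]. ∎

### 3.3 Conversion as descent

**Definition 3.5 (Parts).** In a context without loops, the *parts* of an expression $e$ are as follows.

| $e$ | Parts |
|---|---|
| a term of type $\Pi(x:B)C$ | $x:B\vdash e\,x$ |
| a term of type $\Sigma(x:B)C$ | $e.1$ and $e.2$ |
| a term of type $[\alpha]B$ | $\alpha\vdash e\,\alpha$ |
| a term of negative head type $[\psi]B$ | $\psi\vdash e$ |
| a type, or a term of positive type | the aliens of its head form |

By Proposition 3.4, the parts are determined up to conversion and renaming. A *descent step* goes from $(\Gamma,e)$ to $((\Gamma,\Delta),e')$, where $\Delta\vdash e'$ is a part of $e$ and $\Gamma,\Delta$ has no loop.

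**Theorem 3.6.** *There is no infinite descent from a finite context.*

We reduce this to a statement about closed expressions in the calculus with $\bullet$. Let $\Lambda$ be a nonempty, countable, linearly ordered level algebra without loops. Let $\Omega_\Lambda$ have variables $\beta_0,\beta_1,\dots$ naming the elements of $\Lambda$, and as constraints all equations true in $\Lambda$.

An *instance* of $\Delta\vdash e'$ over $\Omega_\Lambda$ is obtained by replacing, in order, each $x:B$ of $\Delta$ by $\bullet_B$ and each level variable of $\Delta$ by any level. If $\Delta$ is a constraint, that constraint is not valid, and there is no instance.

Let $\mathcal N$ be the least set of expressions over $\Omega_\Lambda$ that contains $e$ whenever it contains all instances of the parts of $e$. It is closed under conversion. Each member has an ordinal rank, and the instances of its parts are members of smaller rank.

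**Theorem 3.7.** *Every expression over $\Omega_\Lambda$ belongs to $\mathcal N$.*

*Proof of Theorem 3.6 from Theorem 3.7.* Suppose that $(\Gamma_i,e_i)_{i\in\mathbb N}$ is an infinite descent. By Theorem 2.2, each $\Gamma_i$ has a solution in $\mathbb N$. Their ultraproduct solves all the $\Gamma_i$ simultaneously in an ultrapower of $\mathbb N$. Let $\Lambda$ be a nonempty countable subalgebra containing this solution.

Let $\theta$ send level variables to their values in $\Lambda$, and each $x:B$ to $\bullet_{B\theta}$. We compare the ranks of $e_i\theta$ and $e_{i+1}\theta$.

If step $i$ adds a constraint, then $e_i\theta\equiv e_{i+1}\theta$ by [Valid]. There cannot be infinitely many consecutive steps of this kind. Indeed, at the start of such a run, write the type concerned (either $e_i$ or the type of $e_i$) as $[\psi_1]\cdots[\psi_d]B$, where $B$ is not a constraint product. By Proposition 3.4, each step makes valid the first $\psi_j$ that was not yet valid. So the run has at most $d$ steps.

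We claim that every other step decreases the rank. The substitution $\theta$ preserves neutrals, head types other than constraint products, and the head terms of those types. So $e_{i+1}\theta$ is an instance of a part of $e_i\theta$, with one possible exception. Without [η$_\psi$], the step may enter an alien of a neutral of type $[\psi]B$, and $\psi\theta$ may be valid.

For this case we show, without [η$_\psi$], that the instances of the aliens of any neutral $n$ have smaller rank than $n$. We use induction on the rank. If the type of $n$ is positive, its head form is $n$ or $\mathsf L^l_l\,n$, and the claim holds by definition. Otherwise one of $n\,\bullet$, $n.1$ and $n\,l$ is an instance of a part of $n$. It is neutral, and its aliens include those of $n$, so the induction hypothesis applies.

The ranks therefore never increase and decrease infinitely often, which is impossible. ∎

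### 3.4 Reducibility over ill-founded levels

We now prove Theorem 3.7, with $\Lambda$ and $\mathcal N$ fixed. Since $\Lambda$ may be ill-founded, we cannot define reducibility by recursion on it. Instead we spread copies of its elements over a tree.

Let $\tau$ be a nonempty, prefix-closed set of finite sequences of natural numbers. The context $\Omega_\tau$ has a level variable $\alpha_s$ for each $s\in\tau$. The *erasure* $\varepsilon$ sends $\alpha_s$ to $\beta_j$, where $j$ is the length of $s$. The constraints of $\Omega_\tau$ are the equations whose variables have pairwise comparable indices and whose erasure is true in $\Lambda$.

Thus $\varepsilon$ is a substitution into $\Omega_\Lambda$, and $\Omega_\tau$ has no loop.

**Lemma 3.8.** *If $\tau$ has no infinite branch, then $<$ is well founded on the levels of $\Omega_\tau$.*

*Proof.* An *atom* is a level $\alpha_s+j$. Let $\sqsubseteq$ be the preorder on atoms generated by the *basic steps* $x\sqsubseteq y$ in which the indices of $x$ and $y$ are comparable and $\varepsilon x\le\varepsilon y$. Successor is monotone and inflationary for $\sqsubseteq$.

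Order the nonempty finite sets of atoms by putting $X$ below $Y$ when each atom of $X$ is below some atom of $Y$. With union and pointwise successor, they form a level algebra modulo equivalence. Since $\Lambda$ is linear, this algebra satisfies the constraints of $\Omega_\tau$.

Write each level as a join of atoms. If $l<m$ is valid, then each atom $x$ of $l$ satisfies $x+1\sqsubseteq y$ for some atom $y$ of $m$. It suffices to show that this relation between $x$ and $y$ is well founded, because the maximal rank of the atoms of a level then increases strictly along $<$.

An infinite descending chain expands into a chain of basic steps, with indices $s_0,s_1,\dots$. Consecutive indices are comparable. The erasures never increase, and they decrease infinitely often. So each index occurs only finitely often, since otherwise its offsets $j$ would decrease infinitely often.

Suppose that almost all $s_i$ extend a node $t$. Then almost all extend it properly. Comparable proper extensions of $t$ extend the same child of $t$, so almost all $s_i$ extend one child. Starting from the root, we obtain an infinite branch. ∎

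From now on, expressions are taken over $\Omega_\tau$ and up to conversion. We write $e\in\mathcal N$ for $\varepsilon e\in\mathcal N$. A neutral $n$ is *tame* if all instances of the aliens of $\varepsilon n$ are in $\mathcal N$.

When an infinite branch of $\tau$ has been chosen, a level is *good* if its variables lie on that branch. Every level of $\Omega_\Lambda$ is the erasure of a good level. A constraint between good levels is valid exactly when its erasure is true.

**Definition 3.9 (Hierarchies).** Let $R$ and all $R_k$ be partial functions from types to sets of terms of those types. The following clauses assign a set to a type $A\in\mathcal N$, according to its head form.

- **(a)** To $\mathrm{Nat}$, $\mathrm{Id}(B,a,b)$ and $T_l\,n$: the terms of that type that are in $\mathcal N$.
- **(b)** To $\Pi(x:B)C$, provided that $R(B)$ and all $R(C\{b\})$ for $b\in R(B)$ are defined: the $f$ such that $f\,b\in R(C\{b\})$ for all $b\in R(B)$.
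- **(c)** To $\Sigma(x:B)C$, with the same proviso: the $c$ such that $c.1\in R(B)$ and $c.2\in R(C\{c.1\})$.
- **(d)** To $U_k$: the $a$ such that $R_k(T_k\,a)$ is defined and $\mathsf L^m_k\,a\in\mathcal N$ for all $m\ge k$.

Two more clauses make sense when a branch has been chosen.

- **(e)** To $[\alpha]B$, provided that $R(B\{l\})$ is defined for all good $l$: the $f$ such that $f\,l\in R(B\{l\})$ for all good $l$.
- **(f)** To $[\psi]B$, provided that $\varepsilon\psi$ is false in $\Lambda$: the terms of that type that are in $\mathcal N$.

Let $F_l(R)$ be given by (a)–(c), and by (d) for $k<l$. Let $F(R)$ be given by all six clauses. These are partial functions by Proposition 3.4(2), provided that $R_k$ depends only on the class of $k$. They are monotone in $R$ for inclusion of graphs.

Call $R$ *adequate* if, whenever $R(A)$ is defined, $A\in\mathcal N$, $R(A)\subseteq\mathcal N$, and $R(A)$ contains every tame neutral of type $A$.

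A *hierarchy* on $\tau$ is a family of adequate functions $R_l$ such that $R_l=F_l(R_l)$, and $R_l\subseteq R_m$ whenever $l\le m$ is valid.

**Lemma 3.10.** *Suppose that $R$ is adequate and that each $R_k$ used in (d) satisfies $R_k=F_k(R_k)$. Then $F_l(R)$ is adequate, and so is $F(R)$ if a branch has been chosen.*

*Proof.* For (a) and (f), a tame neutral of such a type is in $\mathcal N$ by the definition of parts.

For (b), let $f$ be in the assigned set. Since $B\in\mathcal N$, the neutral $\bullet_B$ is tame, and so lies in $R(B)$. Then $f\,\bullet_B\in\mathcal N$, and hence $f\in\mathcal N$.

Conversely, let $n$ be tame and $b\in R(B)$. The new aliens of $n\,b$ are $b$, which is in $\mathcal N$, and the annotations. The annotations are the parts of $A$, and $A\in\mathcal N$. So $n\,b$ is tame and lies in $R(C\{b\})$.

For (c), both projections of a member are in $\mathcal N$, so the member is too. If $n$ is tame, then $n.1$ and $n.2$ are tame, and we apply adequacy to each in turn.

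Clause (e) is treated like (b). Here we use that every level of $\Omega_\Lambda$ is the erasure of a good level.

For (d), a member $a\equiv\mathsf L^k_k\,a$ is in $\mathcal N$. If $n:U_k$ is tame, then $T_k\,n$ and all $\mathsf L^m_k\,n$ are in $\mathcal N$, because their aliens are those of $n$. Finally, $R_k(T_k\,n)$ is defined by (a). ∎

**Lemma 3.11.** *Some tree with an infinite branch carries a hierarchy.*

*Proof.* First let $\tau$ have no infinite branch. By Lemma 3.8, we can define $R_l$ by recursion on the class of $l$. We iterate $F_l$ transfinitely from the empty function until it reaches a fixed point. Lemma 3.10 gives adequacy at every stage.

If $l\le m$, then $k<l$ implies $k<m$. So every stage of $R_l$ is contained in $R_m$, by induction on the stage. Thus $\tau$ carries a hierarchy.

Now let $\tau$ vary. A family $(R_l)$ can be coded by two subsets of a fixed countable set of raw syntax, one for the domains and one for membership. The conditions defining a hierarchy quantify only over syntax. They mention these two subsets, the fixed set $\mathcal N$, and derivability and validity over $\Omega_\tau$. The last two are open conditions on $\tau$, since a derivation uses finitely many nodes. No branch is mentioned, because (e) and (f) do not occur in $F_l$.

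The conditions therefore define a Borel set. Its projection, the set of trees carrying a hierarchy, is analytic. It contains every nonempty tree without an infinite branch. But the set of trees without an infinite branch is not analytic [13, §27.A]. So the projection also contains a tree with an infinite branch. ∎

Fix such a tree, a hierarchy on it, and an infinite branch. Any two levels have a join, so $R_\infty=\bigcup_lR_l$ is an adequate partial function. Moreover $R_\infty\subseteq F(R_\infty)$, since $R_l=F_l(R_l)$. Iterating $F$ from $R_\infty$ therefore gives a fixed point
$$R^*=F(R^*)\supseteq R_\infty,$$
which is adequate by Lemma 3.10.

A substitution $\gamma$ for $\Gamma$ into $\Omega_\tau$ is *good* if it sends level variables to good levels, and if $R^*(B\gamma)$ is defined and contains $\gamma(x)$ for every $x:B$ in $\Gamma$.

**Lemma 3.12.** *Let $\Gamma$ be finite and $\gamma$ be good. If $\Gamma\vdash A\ \mathrm{type}$, then $R^*(A\gamma)$ is defined. If $\Gamma\vdash t:A$, then $R^*(A\gamma)$ is defined and contains $t\gamma$.*

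*Proof.* We use induction on the derivation. Since we work with conversion classes, equality judgements require no argument. We repeatedly use the following observation.

> $(*)$ If $\Gamma,\Delta\vdash e$ is a premise and $\Delta$ has no constraint, then every instance of the erasure of $\Delta\gamma\vdash e\gamma$ is in $\mathcal N$.

To see this, extend $\gamma$ along $\Delta$ by generic inhabitants and by good levels with the required erasures. The extension is good, by adequacy and the induction hypothesis for the types declared in $\Delta$. Then apply the induction hypothesis to $e$, and use adequacy again.

*Variables, conversion and $\bullet$.* The first two cases are immediate. For the third, $\bullet_{A\gamma}$ is tame because $A\gamma\in\mathcal N$.

*Type formers.* Types formed by $\Pi$, $\Sigma$, $[\alpha]$, $\mathrm{Nat}$, $\mathrm{Id}$ and $U_l$ are in $\mathcal N$ by $(*)$. The provisos of their clauses are the induction hypotheses for good extensions of $\gamma$. For $T_l\,a$, clause (d) and the hypothesis for $a$ show that $R_{l\gamma}(T\,a\gamma)$ is defined. The same arguments show that $R^*$ is defined on the types in the conclusions of the introduction rules.

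*Constraints.* If $\psi\gamma$ is valid, then $\gamma$ is good for $\Gamma,\psi$. By [Valid], the claims for $[\psi]A$ and $\langle\psi\rangle t$ are the induction hypotheses. Otherwise the erasure of $\psi\gamma$ is false, because its levels are good. The parts of the two erased expressions then have no instances. Both expressions are in $\mathcal N$, and (f) applies.

*Functions, pairs and level abstractions.* The introduction rules follow from the β-rules and the induction hypotheses. The elimination rules are clauses (b), (c) and (e). For level application, note that $l\gamma$ is good.

*Codes.* We omit $\gamma$ from the notation. Consider $\pi_l(a,x.b)$. By hypothesis, $R_l(Ta)$ is defined, and it equals $R^*(Ta)$. So $(\gamma,c)$ is good for each $c\in R_l(Ta)$, and $R_l(T\,b\{c\})$ is defined. The type $\Pi(x:Ta)\,Tb$ is in $\mathcal N$ by adequacy, taking $c=\bullet$. Hence $R_l=F_l(R_l)$ is defined on it.

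Each lift of this code is $\pi_m(\mathsf La,x.\mathsf Lb)$. It is in $\mathcal N$, because $\mathsf La$ and $\mathsf L\,b\{\bullet\}$ are in $\mathcal N$ by (d). So the code lies in $R^*(U_l)$. The case of $\sigma$ is the same.

For $\mathsf{id}_l(a,s,t)$, the expressions $Ta$, $\mathsf La$, $s$ and $t$ are in $\mathcal N$. So the decoded type and all lifts of the code are in $\mathcal N$, and (a) applies. The codes $\mathsf{nat}_l$ and $\mathsf u^l_k$ have no aliens, and $R_l$ is defined on their decodings by (a) and (d). For $\mathsf L^m_l\,a$, use $R_l\subseteq R_m$, [Decode], and composition of lifts.

*Constructors.* The terms $0$, $S\,a$ and $\mathrm{refl}\,a$ are in $\mathcal N$ by $(*)$.

*The recursor.* Let $C$ be the motive. We show $\mathrm{rec}(\dots;t)\in R^*(C\{\gamma,t\})$ for all $t\in R^*(\mathrm{Nat})$, by induction on the rank of $\varepsilon t$. The set on the right is defined because $(\gamma,t)$ is good. Take a head form of $t$. Its erasure is a head form of $\varepsilon t$.

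- If it is $0$, use the hypothesis for the base case.
- If it is $S\,t'$, then $t'$ is in $\mathcal N$ with smaller rank. So $(\gamma,t',\mathrm{rec}(\dots;t'))$ is good, and the hypothesis for the step case applies.
- If it is a neutral $n$, then $n$ is tame. By $(*)$, so is $\mathrm{rec}(\dots;n)$, and adequacy applies.

*The eliminator $J$.* Its principal argument is in $\mathcal N$, and has a type $\mathrm{Id}(A,a,b)$. If its head form is neutral, argue as for the recursor. If it is $\mathrm{refl}\,c$, Proposition 3.4(2) gives $a\equiv c\equiv b$. The eliminator and its type are then convertible to the branch and its type, and the induction hypothesis applies. ∎

*Proof of Theorem 3.7.* An expression $e$ over $\Omega_\Lambda$ is well formed in a finite subcontext. Let $\gamma$ send $\beta_j$ to $\alpha_s$, where $s$ is the node of length $j$ on the chosen branch. This substitution is good, and $\varepsilon(e\gamma)=e$. Lemma 3.12 and adequacy give $e\in\mathcal N$. ∎

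### 3.5 Decidability of type checking

We return to finite contexts and to the calculus without $\bullet$. The *normal form* of an expression is its tree of iterated parts. A node that has a head form records its operators, head variable, levels and constraints. A node whose context has a loop is an unlabelled leaf. This tree describes the η-long normal form of the expression.

**Theorem 3.13.** *With or without* [η$_\psi$]*:*

1. *Normal forms are finite and computable.*
2. *Two types, or two terms of the same type, are convertible if and only if their normal forms agree, up to valid equality of levels and equivalence of constraints at each node.*
3. *Conversion and type checking are decidable.*

*Proof.* Loops and validity are decidable by Theorem 2.2. Head forms can therefore be found by enumerating derivations, and the search succeeds by Proposition 3.4. Each node has finitely many parts. Theorem 3.6 and König's lemma give (1).

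For (2), use induction on the first normal form. In a context with a loop, both sides of the equivalence hold. At a negative type, the η-rules show that two terms are convertible exactly when their corresponding parts are.

For types, and for terms of positive type, Proposition 3.4 shows that convertibility is equality of caps. This means that the recorded data agree and that corresponding aliens are convertible. We compare the arguments of each operator in the order of its premises. Once the earlier arguments agree, the next two have convertible contexts and types, so the induction hypothesis applies. The two projections of a pair are handled in the same order.

Conversion is decidable by (1), (2) and Theorem 2.2. For type checking, recurse on the annotated expression and compute the type given by its syntax-directed rule. By Lemma 3.1(2), the remaining obligations are conversions between well-formed expressions and validity of constraints. Both are decidable. ∎

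**Corollary 3.14 (Canonicity and consistency).** *In a finite context with no loop and no term variable, every term of type $\mathrm{Nat}$ is convertible to a unique numeral, and $\mathrm{Id}(\mathrm{Nat},0,S\,0)$ has no inhabitant.*

*Proof.* Such a context has no neutral terms. The head form of a number is therefore $0$ or a successor, and Theorem 3.6 excludes an infinite chain of successors. Uniqueness follows from Proposition 3.4(2). An inhabitant of the identity type would be convertible to $\mathrm{refl}\,c$. This would give $0\equiv c\equiv S\,0$, contradicting the same proposition. ∎

## 4 Conclusion and discussion

Level constraints can be assumed anywhere in a term and used in conversion without losing normalization or decidability. We end with the scope and the limits of this result.

**Relevance.** A checker for this theory can follow the organization proposed in [5]. It compares caps, sends level goals to the decision procedure with the current constraints, and recurses on aliens. It stops when the procedure reports a loop. Theorem 3.6 shows that this recursion terminates.

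**Non-cumulative universes.** This variant has no lifts. Its codes $\pi^{l,m}(a,x.b)$ and $\sigma^{l,m}(a,x.b)$ lie in $U_{l\vee m}$, for $a:U_l$ and $b:U_m$. The proof needs three changes.

1. A neutral $n:U_l$ is itself a head term, and replaces $\mathsf L^l_l\,n$ throughout.
2. In clause (d), the condition on lifts becomes $a\in\mathcal N$.
3. The cases for $\pi^{l,m}$ and $\sigma^{l,m}$ use $\mathcal U_{h(l)},\mathcal U_{h(m)}\subseteq\mathcal U_{h(l\vee m)}$ in Proposition 3.4, and $R_l,R_m\subseteq R_{l\vee m}$ in Lemma 3.12.

The cases for lifts are deleted, and the rest is unchanged.

**Restrictions.** Two features of the calculus are essential to the argument. Products over levels and constraints have no codes, so the definition of a hierarchy does not mention the branch. There is also no recursion on levels, so Lemma 3.12 needs no induction on the good levels. We make no claim about calculi that lack either feature.

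**Trusting the kernel.** The Grothendieck universes, the ultrapower and the ill-founded tree occur only in the correctness proof. The algorithm uses none of them. It does find head forms by enumeration, which is enough for decidability but not for an implementation. We have not proved a particular evaluator correct, nor addressed the inference of omitted annotations.
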